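# Sharp Zero Temperature Limits for Point Defects in Tight Binding Insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relaxed geometry of a point defect in a linear tight binding insulator as the inverse Fermi-temperature $\beta$ tends to infinity. Ortner and Thomas proved convergence at the rate $e^{-\beta\mathsf d/12}$, where $\mathsf d$ is the distance from the chemical potential to the spectrum. We obtain the optimal exponent $\mathsf d$, and the leading term of the error when the nearest spectral point is a defect state. The chemical potential may be an eigenvalue, and the host crystal need only be in equilibrium at zero temperature. We also identify the limit of the canonical ensemble when $\beta$ and the volume diverge together, and find the sharp threshold at which thermal ionisation destroys a defect geometry.

## 1. Introduction

In a tight binding model the forces on the nuclei are computed from the spectrum of a discrete electronic Hamiltonian. A defect calculation with such a model involves two parameters: the size $R$ of the periodic cell, and the inverse Fermi-temperature $\beta$ that smooths the occupation numbers. This paper describes the relaxed nuclei positions in an insulator when $\beta\to\infty$, either alone or together with $R$.

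For fixed nuclei, the thermodynamic limit of a defect in the reduced Hartree–Fock model was constructed in [5], and smearing errors in periodic systems were analysed in [6]; see [10] for a survey. For relaxed nuclei, the variational framework is developed in [8, 9], and sharp supercell rates for interatomic potentials are proved in [4]. Chen, Lu and Ortner [7] showed that, for fixed $\beta<\infty$, the canonical tight binding model converges to a grand canonical model at the Fermi level of the host. They expected that this limit would not commute with $\beta\to\infty$.

Our starting point is the paper of Ortner and Thomas [14], which builds on the locality estimates of [15]. It shows that (i) a strongly stable zero temperature geometry is approximated by finite temperature geometries with error $O(e^{-\beta\mathsf d/12})$, and (ii) in the canonical ensemble, the two iterated limits lead in general to different chemical potentials. To our knowledge these results have not been improved. They require that the chemical potential is not an eigenvalue, a restriction whose removal is left open there. They also require that the same multilattice is in equilibrium at every temperature.

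### Summary of Results

*Zero Temperature Limit.* Theorem 2.1 replaces $\mathsf d/12$ by $\mathsf d$ and removes both restrictions. If the nearest spectral point is a defect state, the error is $O(e^{-\beta\mathsf d})$ and we compute its leading term. If it is a band edge, the error is $O(\beta e^{-\beta\mathsf d})$, and an example shows that $O(e^{-\beta\mathsf d})$ can fail.

*Joint Limit.* Suppose that $\beta^{-1}\log(\text{volume})\to\theta\in[0,\infty]$. Theorem 2.2 identifies the limit of the canonical model: the Fermi level is confined to the band gap shortened by $\theta$ at each end. The two iterated limits correspond to $\theta=0$ and $\theta=\infty$. Theorem 2.4 gives rates and determines the range of $\theta$ in which a given geometry survives. Theorem 2.5 resolves the critical case with a sharp constant. For fixed nuclei, the mechanism is the classical statistics of carriers in doped semiconductors [1, Ch. 28].

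*Trace Estimates.* In place of site energies and contour integrals, we use Hilbert–Schmidt perturbation theory in the manner of Birman and Solomyak [3] and Koplienko [13]. The resulting bounds involve the Fermi–Dirac function only on the real axis, and they are uniform in $R$.

### Notation

For operators, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Hilbert–Schmidt and trace norms. Variations with respect to the displacement are written $\delta F(v)[w]$ and $\delta^2F(v)[w,w']$. The inequality $\delta^2F\geq c$ means $\delta^2F[w,w]\geq c\|w\|^2$. We put $x_+=\max\{x,0\}$. The constants $c,C>0$ never depend on $\beta$ or $R$, which are always taken sufficiently large.

## 2. Results

### 2.1. Point Defect Reference Configurations

**(P)** The host is a multilattice $\Lambda^{\rm ref}=\Gamma+\mathcal L$, with $\mathcal L\subset\mathbb R^d$ a Bravais lattice and $\Gamma$ a finite unit cell. The set $\Lambda$ is finite inside the *core* $B_{R_{\rm def}}$ and equals $\Lambda^{\rm ref}$ outside it.

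For $R<\infty$, let $\mathcal L_R\subset\mathcal L$ be a sublattice with a bounded fundamental domain $\Omega_R\supset B_R$. For $R=\infty$, let $\mathcal L_R=\{0\}$ and $\Omega_R=\mathbb R^d$. Put $\Lambda_R=\Lambda\cap\Omega_R$. A *bond* is a triple $b=(\ell,k,\alpha)\in\Lambda_R^2\times\mathcal L_R$. For $u\colon\Lambda_R\to\mathbb R^d$ and a fixed $\Upsilon>0$, define
$$\rho_b=\ell-k+\alpha,\qquad D_bu=u(\ell)-u(k),\qquad \|u\|^2=\sum_b e^{-2\Upsilon|\rho_b|}|D_bu|^2 .$$
Let $\mathscr W_R$ be the Hilbert space of displacements of finite norm, modulo constants. All displacements at which energies are evaluated satisfy

**(L)** $|\rho_b+D_bu|\geq\mathfrak m|\rho_b|$ for some $\mathfrak m>0$ and all bonds $b$.

A *shift* is an $\mathcal L$-periodic map $p\colon\Lambda^{\rm ref}\to\mathbb R^d$ with $\sum_\Gamma p=0$, extended by zero to $\Lambda\setminus\Lambda^{\rm ref}$. Shifts form a finite dimensional space, with norm $|p|$. The label "ref" marks objects built on $\Lambda^{\rm ref}$, and the label $R=\infty$ is usually omitted.

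### 2.2. Linear Tight Binding Hamiltonian

**(TB)** The functions $h_{\ell k},h^{\rm ref}_{\ell k}\in C^3(\mathbb R^d;\mathbb R^{N_{\rm b}\times N_{\rm b}})$ and their derivatives up to order three are bounded by $h_0e^{-\gamma_0|x|}$. Both families satisfy $h_{\ell k}(x)=h_{k\ell}(-x)^T$. The family $h^{\rm ref}_{\ell k}$ is $\mathcal L$-periodic in each index, and $h_{\ell k}=h_{\ell k}^{\rm ref}$ if neither site is in the core.

The Hamiltonian has the blocks
$$[\mathcal H^R(u)]_{\ell k}=\sum_{b=(\ell,k,\alpha)}h_{\ell k}(\rho_b+D_bu).$$

**(GAP)** The bounded interval $J=(\mathsf e_-,\mathsf e_+)$ is a component of $\mathbb R\setminus\sigma(\mathcal H^{\rm ref}(0))$, and $\mu\in J$.

We write $\mathsf e_0$ for the midpoint of $J$.

### 2.3. Torus Tight Binding Model

Let
$$f_\beta(x)=\frac1{1+e^{\beta x}},\qquad \mathfrak g^\beta(x)=-\frac2\beta\log(1+e^{-\beta x}),\qquad \mathfrak g^\infty(x)=2\min\{x,0\},$$
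so that $(\mathfrak g^\beta)'=2f_\beta$. For $R<\infty$, let $\lambda_1(u)\leq\lambda_2(u)\leq\dots$ be the eigenvalues of $\mathcal H^R(u)$. The grand potential and the Helmholtz free energy with $N_{\rm e}$ electrons are
$$G^{\beta,R}(u;\tau)=\sum_s\mathfrak g^\beta(\lambda_s(u)-\tau),\qquad E^{\beta,R}(u)=\max_{\tau\in\mathbb R}\big[G^{\beta,R}(u;\tau)+\tau N_{\rm e}\big].\tag{2.1}$$
For $\beta<\infty$, the maximiser is the Fermi level $\varepsilon_{\rm F}(u)$, which solves $2\sum_sf_\beta(\lambda_s-\varepsilon_{\rm F})=N_{\rm e}$. Thus $\delta E^{\beta,R}(u)=\delta G^{\beta,R}(u;\varepsilon_{\rm F}(u))$.

Local minimisers of $G^{\beta,R}(\cdot\,;\mu)$ and of $E^{\beta,R}$ are called solutions of $(\mathrm{GCE}^{\beta,R}_\mu)$ and $(\mathrm{CE}^{\beta,R})$, respectively. We write $N_R^{\rm ref}$ for twice the number of eigenvalues of $\mathcal H^{{\rm ref},R}(0)$ below $\mathsf e_0$.

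### 2.4. Thermodynamic Limit

Fix $\ell_0\in\Lambda$ outside the core. Given $v$ on $\Lambda_R$, define $\tilde v$ on $\Lambda_R^{\rm ref}$ by $\tilde v=v$ outside the core and $\tilde v=v(\ell_0)$ inside it. For the perfect crystal, $\tilde v=v$. For a small shift $p$ and a finitely supported $v$, set
$$\Phi^R_\phi(p,v)=\operatorname{tr}\big[\phi(\mathcal H^R(p+v))-\phi(\mathcal H^{{\rm ref},R}(p))\big]-\operatorname{tr}\big[\phi'(\mathcal H^{{\rm ref},R}(p))\,\delta\mathcal H^{{\rm ref},R}(p)[\tilde v]\big].\tag{2.2}$$
In the first trace, both operators are extended by zero to $\Lambda_R\cup\Lambda_R^{\rm ref}$. We show in §4.1 that $\Phi^R_\phi$ extends continuously to $v\in\mathscr W_R$ if $\phi$ is continuous, and smooth outside a compact subset of $J$. For $\tau\in J$, define
$$\mathcal G^{\beta,R}(p,v;\tau)=\Phi^R_{\mathfrak g^\beta(\cdot-\tau)}(p,v),\qquad \mathcal G(v;\tau)=\mathcal G^{\infty,\infty}(0,v;\tau).$$

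The last term in (2.2) is then the work done by the forces in the shifted host. We call $p$ a *host equilibrium* for $(\beta,R,\tau)$ if these forces vanish. In that case, for $R<\infty$, the functionals $\mathcal G^{\beta,R}(p,\cdot\,;\tau)$ and $G^{\beta,R}(p+\cdot\,;\tau)$ differ by a constant.

**(REF)** For $\beta=R=\infty$, the shift $p=0$ is a host equilibrium and $\delta^2\mathcal G_{\rm ref}(0;\mu)\geq c_{\rm stab}>0$.

This condition does not depend on $\mu\in J$. We assume (P), (TB), (GAP) and (REF) throughout.

A solution of $(\mathrm{GCE}^{\beta,\infty}_\mu)$ is a displacement $p+v$, where $p$ is a host equilibrium and $v\in\mathscr W$ locally minimises $\mathcal G^{\beta}(p,\cdot\,;\mu)$. A zero temperature solution $\bar u\in\mathscr W$ is *strongly stable* if, for some $c_0>0$,
$$\mathcal G(v;\mu)\geq\mathcal G(\bar u;\mu)+\tfrac12c_0\|v-\bar u\|^2\qquad\text{for all $v$ near $\bar u$}.\tag{2.3}$$
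If $\mu\notin\sigma(\mathcal H(\bar u))$, this is equivalent to the coercivity of the Hessian assumed in [14].

### 2.5. Main Results

#### 2.5.1. Zero Temperature Limit

Given $\bar u$, let $m\geq0$ be the multiplicity of $\mu$ as an eigenvalue of $\mathcal H(\bar u)$, and put
$$\mathsf d=\operatorname{dist}\big(\mu,\sigma(\mathcal H(\bar u))\setminus\{\mu\}\big),\qquad \mathsf d^{\rm ref}=\operatorname{dist}\big(\mu,\sigma(\mathcal H^{\rm ref}(0))\big).$$
The essential spectrum of $\mathcal H(\bar u)$ is $\sigma(\mathcal H^{\rm ref}(0))$, so $m<\infty$ and $0<\mathsf d\leq\mathsf d^{\rm ref}$. Let $\mathcal A$ be the mean of the two Hessians $\delta^2\mathcal G(\bar u;\mu\pm\mathsf d/2)$. For $m=0$ this is just $\delta^2\mathcal G(\bar u;\mu)$.

**Theorem 2.1** (Strong Zero Temperature Limit). *Let $\bar u$ be strongly stable. For large $\beta$, the problem $(\mathrm{GCE}^{\beta,\infty}_\mu)$ has exactly one solution $p_\beta+v_\beta$ with $(p_\beta,v_\beta)$ in a fixed neighbourhood of $(0,\bar u)$. Put*
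$$e_\beta=\mathcal G^\beta(p_\beta,v_\beta;\mu)-\mathcal G(\bar u;\mu)+2m\beta^{-1}\log2 .$$

*(i) We have $|p_\beta|\leq Ce^{-\beta\mathsf d^{\rm ref}}$ and $\|v_\beta-\bar u\|+|e_\beta|\leq C\beta e^{-\beta\mathsf d}$.*

*(ii) Suppose that $\mathsf d<\mathsf d^{\rm ref}$. Let $\Pi_\pm$ be the eigenprojections of $\mathcal H(\bar u)$ at $\mu\pm\mathsf d$, and let $\mathsf F[w]=\operatorname{tr}\big[(\Pi_--\Pi_+)\delta\mathcal H(\bar u)[w]\big]$. Then*
$$v_\beta-\bar u=2e^{-\beta\mathsf d}\mathcal A^{-1}\mathsf F+O(e^{-\beta(\mathsf d+c)}),\qquad e_\beta=-\frac2\beta\operatorname{rank}(\Pi_-+\Pi_+)\,e^{-\beta\mathsf d}+O(e^{-\beta(\mathsf d+c)}).$$

*Remark 1 (Convergence Rates).* In case (ii), $e_\beta$ always has the exact order $\beta^{-1}e^{-\beta\mathsf d}$. The displacement error has the exact order $e^{-\beta\mathsf d}$ whenever $\mathsf F\neq0$. Appendix A contains examples with $\mathsf F\neq0$, with $m=1$, and with $\mathsf d=\mathsf d^{\rm ref}$ and $\|v_\beta-\bar u\|\geq c\sqrt{\log\beta}\,e^{-\beta\mathsf d}$.

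*Remark 2.* Under the hypotheses of [14, Theorem 2.3] we have $m=0$ and $p_\beta=0$. The functional used there is $\mathcal G^\beta(0,v;\mu)-\mathcal G^\beta(0,0;\mu)$, which has the same minimisers. We do not subtract this constant, because its dependence on $\beta$ is governed by the spectrum of the unrelaxed defect.

#### 2.5.2. Joint Zero Temperature and Thermodynamic Limit

Let $R_j\to\infty$, $v_j\in\mathscr W_{R_j}$ and $v\in\mathscr W$. We write $v_j\rightharpoonup v$ if $\|v_j\|$ is bounded and $v_j(\ell)-v_j(k)\to v(\ell)-v(k)$ for all $\ell,k$. We write $v_j\to v$ if, for each $\eta>0$, some finitely supported $w$ satisfies $\|v-w\|<\eta$ and $\limsup_j\|v_j-w\|<\eta$.

Unless stated otherwise, $\beta_j$ and $R_j$ are finite, tend to infinity, and satisfy
$$\beta_j^{-1}\log\#\Lambda_{R_j}\to\theta\in[0,\infty].\tag{2.4}$$
This can always be arranged by passing to a subsequence. For an excess electron number $q\in\mathbb R$, define
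$$I_\theta=\big[\min\{\mathsf e_-+\theta,\mathsf e_0\},\ \max\{\mathsf e_+-\theta,\mathsf e_0\}\big],\qquad \mathcal E_\theta(v)=\sup_{\tau\in I_\theta\cap J}\big[\mathcal G(v;\tau)+q\tau\big].$$
Once $\theta$ reaches half the band gap, $I_\theta=\{\mathsf e_0\}$, and $\mathcal E_\theta$ is the grand potential at mid-gap up to a constant.

**Theorem 2.2** (Strong Joint Limit). *Let $N_{\rm e}=N^{\rm ref}_{R_j}+q$, and let $\bar u$ be a strict local minimiser of $\mathcal E_\theta$. If $\theta=0$, assume that the supremum defining $\mathcal E_0(\bar u)$ is attained. Then $(\mathrm{CE}^{\beta_j,R_j})$ has solutions $p_j+v_j$ with $p_j\to0$, $v_j\to\bar u$ and*
$$E^{\beta_j,R_j}(p_j+v_j)-E_{\rm ref}^{\beta_j,R_j}(p_j)\to\mathcal E_\theta(\bar u),$$
*where the host carries $N^{\rm ref}_{R_j}$ electrons.*

Partly filled and degenerate levels are allowed here. The next statement likewise makes no assumption on the distance between the Fermi level and the spectrum; compare [14, Propositions 2.4 and 2.10].

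**Proposition 2.3** (Weak Limits). *Let $u_j=p_j+v_j$ satisfy (L) uniformly, with $p_j\to0$ and $v_j\rightharpoonup v$. Put $H=\mathcal H(v)$.*

*(i) Suppose that $u_j$ is a critical point of $E^{\beta_j,R_j}$ and that $N_{\rm e}-N^{\rm ref}_{R_j}$ is bounded. Then there are $\tau\in I_\theta$ and an operator $\gamma$ such that*
$$1_{(-\infty,\tau)}(H)\leq\gamma\leq1_{(-\infty,\tau]}(H),\qquad \operatorname{tr}\big[\gamma\,\delta\mathcal H(v)[w]\big]=0\quad\text{for all finitely supported }w.\tag{2.5}$$

*(ii) Suppose that $u_j$ solves $(\mathrm{GCE}^{\beta_j,R_j}_\mu)$, where $R_j=\infty$ is allowed. Then (2.5) holds with $\tau=\mu$ and with $\gamma$ a projection.*

For the remaining results, let $\bar u$ be strongly stable with $\mu\notin\sigma(\mathcal H(\bar u))$. Let $(\lambda_-,\lambda_+)$ be the gap of $\mathcal H(\bar u)$ containing $\mu$. Lemma 4.5 provides solutions $\bar u_j=\bar p_j+\bar v_j$ of $(\mathrm{GCE}_\mu^{\infty,R_j})$ with $\bar p_j\to0$ and $\bar v_j\to\bar u$. We take $N_{\rm e}=2n_j$, where $n_j=\#\{s:\lambda_s(\bar u_j)<\mu\}$.

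**Theorem 2.4** (Rates and Range of Validity).

*(i) Suppose that $I_\theta\cap(\lambda_-,\lambda_+)\neq\emptyset$, and let $\tau_\theta$ be the midpoint of this set. Then $(\mathrm{CE}^{\beta_j,R_j})$ has solutions $p_j+v_j$ whose Fermi levels tend to $\tau_\theta$, and*
$$|p_j-\bar p_j|+\|v_j-\bar v_j\|\leq\exp\Big(-\beta_j\big(\operatorname{dist}(\tau_\theta,\sigma(\mathcal H(\bar u)))-o(1)\big)\Big).\tag{2.6}$$
*For every $\theta$, the problem $(\mathrm{GCE}^{\beta_j,R_j}_\mu)$ has solutions satisfying (2.6) with $\mu$ in place of $\tau_\theta$.*

*(ii) Suppose that $I_\theta\cap[\lambda_-,\lambda_+]=\emptyset$. Assume that some finitely supported $w$ satisfies $\langle\psi,\delta\mathcal H(\bar u)[w]\psi\rangle>0$ for every eigenvector $\psi$ of $\mathcal H(\bar u)$ with eigenvalue in the convex hull of $I_\theta\cup\{\mu\}$. Then no sequence as in Proposition 2.3(i) has the weak limit $\bar u$.*

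For a single simple eigenvalue, the assumption in (ii) says only that its gradient is not zero. If $\lambda_->\mathsf e_0$, the two regimes meet at $\theta=\mathsf e_+-\lambda_-$.

**Theorem 2.5** (Ionisation Threshold). *Suppose that $\lambda_->\mathsf e_0$ is a simple eigenvalue with unit eigenvector $\psi$, and that $\mathsf f[w]=\langle\psi,\delta\mathcal H(\bar u)[w]\psi\rangle$ does not vanish identically. Put $\kappa=\mathsf f[\mathcal A^{-1}\mathsf f]>0$. Let $\theta=\mathsf e_+-\lambda_-$, and suppose that*
$$X_j:=\kappa\beta_j\Big(\sum_{s>n_j}e^{-\beta_j(\lambda_s(\bar u_j)-\lambda_{n_j}(\bar u_j))}\Big)^{1/2}\to x\in[0,\infty].$$

*(i) If $x<1/e$, let $y\in[0,1)$ solve $ye^{-y}=x$. Then $(\mathrm{CE}^{\beta_j,R_j})$ has solutions $u_j$ with $\beta_j(u_j-\bar u_j)\to2y\kappa^{-1}\mathcal A^{-1}\mathsf f$.*

*(ii) If $x>1/e$, there is $t>0$ such that, for large $j$, $E^{\beta_j,R_j}$ has no critical point with $\|u-\bar u_j\|\leq t$.*

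## 3. Conclusions

The exponent of the zero temperature limit is the distance from the chemical potential to the rest of the spectrum. In the canonical ensemble, the parameter $\theta$ accounts for the dependence on the order of the limits. A strongly stable geometry whose gap contains the mid-gap energy is recovered for every relation between $\beta$ and $R$. If instead its highest occupied level lies above mid-gap and couples to the nuclei as in Theorem 2.4(ii), it is lost at volumes of exponential order $e^{\beta(\mathsf e_+-\lambda_-)}$.

Some borderline cases remain open. When $\mathsf d=\mathsf d^{\rm ref}$, the worst possible prefactor lies between $\sqrt{\log\beta}$ and $\beta$, and we do not determine it. Theorem 2.2 does not cover $\theta=0$ when the defect cannot bind the prescribed charge. The critical value of $\theta$ is resolved only in the situation of Theorem 2.5, with $x\neq1/e$.

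## 4. Proofs

### 4.1. Preliminaries

#### 4.1.1. Displacements and Bloch Matrices

The periodic extensions of $\Lambda_R$ are uniformly discrete and relatively dense, uniformly in $R$. Hence each bond $b$ is a chain of at most $C|\rho_b|$ bonds of bounded length. A given short bond lies on the chains of at most $Cn^{2d}$ bonds of length at most $n$. As in [8], the Cauchy–Schwarz inequality gives, for each $c>0$,
$$|D_bv|\leq C|\rho_b|\,\|v\|,\qquad \sum_be^{-c|\rho_b|}|D_bv|^2\leq C\|v\|^2.\tag{4.1}$$
In particular, (L) is an open condition and $\|\tilde v\|\leq C\|v\|$.

Finitely supported displacements are dense in $\mathscr W$. Since the core is finite, it suffices to check this on $\Lambda^{\rm ref}$. A function $v$ orthogonal to all of them is harmonic for the weights $e^{-2\Upsilon|\ell-k|}$. For $\alpha\in\mathcal L$, the function $v(\cdot+\alpha)-v$ is harmonic and square summable, so it vanishes by the maximum principle. Thus $v$ is periodic with finite norm, hence constant.

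The Bloch transform decomposes $\mathcal H^{{\rm ref},R}(p)$ into the matrices
$$[\mathcal H_\xi(p)]_{\ell k}=\sum_{\alpha\in\mathcal L}h^{\rm ref}_{\ell k}\big(\ell-k+\alpha+p(\ell)-p(k)\big)e^{-i\alpha\cdot\xi},\qquad \ell,k\in\Gamma.$$
Here $\xi$ runs over the points of the Brillouin zone with $e^{i\alpha\cdot\xi}=1$ for all $\alpha\in\mathcal L_R$. Write $\langle\cdot\rangle_R$ for the average over these points. Testing on exponentials shows that $\langle F\rangle_R\to\langle F\rangle_\infty$ for continuous $F$. Moreover, $\sigma(\mathcal H^{{\rm ref},R}(p))$ lies within $C|p|$ of $\sigma(\mathcal H^{\rm ref}(0))$.

#### 4.1.2. Trace Estimates

Fix $\mathfrak m,M>0$. Let $\mathcal U$ be the set of pairs $(p,v)$ such that $|D_bp|\leq|\rho_b|/4$ for all bonds, $\|v\|\leq M$, and $p+v$ satisfies (L) with constant $\mathfrak m$. By Schur's test, all the spectra involved lie in a fixed interval $[-S,S]$. We cut $\phi$ off outside $[-S-1,S+1]$, and the norms $\|\phi\|_{C^k}$ refer to this interval.

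Extend $\mathcal H^{{\rm ref},R}(p)$ and $\mathcal H^R(p+v)$ to $\Lambda_R\cup\Lambda_R^{\rm ref}$ by the scalar $S+2$ on the missing sites. Call the extensions $H_0$ and $H_1$.

**Lemma 4.1** (Regularity). *Let $\phi$ be smooth and $R\leq\infty$. On $\mathcal U$, the functional $\Phi^R_\phi$ is twice continuously differentiable in $v$, and*
$$|\Phi^R_\phi|+\|\delta\Phi^R_\phi\|+\|\delta^2\Phi^R_\phi\|\leq C\|\phi\|_{C^2}.\tag{4.2}$$
*On convex subsets of $\mathcal U$, these three quantities are Lipschitz in $(p,v)$ with constant $C\|\phi\|_{C^6}$. In operator norm, $H_1$, $\delta H_1$ and $\delta^2H_1$ are also bounded and Lipschitz.*

*Proof.* Put $V=H_1-H_0$ and $Q=V-\delta\mathcal H^{{\rm ref},R}(p)[\tilde v]$. Consider a bond with no end in the core, and write $x=\rho_b+D_bp$ and $y=D_bv$. It contributes the blocks $V_b=h(x+y)-h(x)$ and $Q_b=V_b-\nabla h(x)y$. For $i\leq1$ and $i+k\leq3$,
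$$|\partial_x^i\partial_y^kV_b|\leq Ce^{-c|\rho_b|}|y|^{(1-k)_+},\qquad |\partial_x^i\partial_y^kQ_b|\leq Ce^{-c|\rho_b|}|y|^{(2-k)_+}.$$
If $|y|\leq|\rho_b|/4$, this is Taylor's theorem. Otherwise $|y|\geq c$, and we bound each term separately using (L). The bonds with an end in the core are absolutely summable, together with their derivatives, by (4.1).

For blocks $M_b$ placed at the ends of the bonds, we have
$$\Big\|\sum_bM_b\Big\|_1\leq C\sum_b|M_b|,\qquad \Big\|\sum_be^{-c|\rho_b|}M_b\Big\|_2^2\leq C\sum_be^{-c|\rho_b|}|M_b|^2,\qquad \Big\|\sum_be^{-c|\rho_b|}M_b\Big\|\leq C\sup_b|M_b|.$$
By (4.1), the maps $H_0,H_1,V,Q$ and their first two variations in $v$ are therefore bounded and Lipschitz in $(p,v)$. Here $H_0$ and $H_1$ are measured in $\|\cdot\|$, $V$ in $\|\cdot\|_2$, and $Q$ in $\|\cdot\|_1$.

For finitely supported $v$, Taylor's formula gives
$$\Phi^R_\phi=\operatorname{tr}[\phi'(H_0)Q]+\int_0^1(1-t)\operatorname{tr}D^2\phi(H_0+tV)[V,V]\,dt,\tag{4.3}$$
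where $D^n\phi$ is the $n$th derivative of $H\mapsto\phi(H)$. Write $\phi(H)=\int\hat\phi(s)e^{isH}ds$. By Duhamel's formula, $D^n\phi(H)[V_1,\dots,V_n]$ has norm at most $\|s^n\hat\phi\|_{L^1}\prod_i\|V_i\|$. The same bound holds in trace norm if two of the $V_i$ are measured in $\|\cdot\|_2$. So the right-hand side of (4.3), as a function of $(H_0,V,Q)$, has three derivatives bounded by $C\|(1+|s|)^5\hat\phi\|_{L^1}\leq C\|\phi\|_{C^6}$. This gives the extension to $\mathcal U$ and the Lipschitz bounds.

Left and right multiplication by $H$ are commuting self-adjoint operators $H_{\rm L},H_{\rm R}$ on the Hilbert–Schmidt class. For self-adjoint $W$ we have the standard identity
$$\operatorname{tr}D^2\phi(H)[W,W]=\langle W,k_\phi(H_{\rm L},H_{\rm R})W\rangle_2,\qquad k_\phi(x,y)=\frac{\phi'(x)-\phi'(y)}{x-y}.$$
It is immediate for polynomials and follows in general by approximation; see [3]. Its modulus is at most $\|\phi''\|_\infty\|W\|_2^2$. Differentiating (2.2) and using density, we obtain, with $W=\delta V[w]$,
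$$\begin{aligned}\delta\Phi^R_\phi[w]&=\operatorname{tr}[(\phi'(H_1)-\phi'(H_0))W]+\operatorname{tr}[\phi'(H_0)\,\delta Q[w]],\\ \delta^2\Phi^R_\phi[w,w]&=\operatorname{tr}[\phi'(H_1)\,\delta^2Q[w,w]]+\langle W,k_\phi(H_{1,\rm L},H_{1,\rm R})W\rangle_2.\end{aligned}\tag{4.4}$$
The first term equals $\int_0^1\operatorname{tr}D^2\phi(H_0+tV)[V,W]\,dt$. Now (4.3) and (4.4) give (4.2). ∎

We record some consequences. Since $V$ is compact, $\sigma_{\rm ess}(\mathcal H(v))=\sigma(\mathcal H^{\rm ref}(0))$. Also, $\Phi^R_\phi$ depends only on the values of $\phi$ near the two spectra.

Let $J_0\subset J$ be a compact interval and let $p$ be small. If $\phi$ is supported in $J_0$, then $\Phi^R_\phi=\operatorname{tr}\phi(H_1)$. Applying (4.2) to a bump function shows that $H_1$ has a bounded number of eigenvalues in $J_0$. Hence
$$|\Phi^R_\phi|\leq C\|\phi\|_\infty\qquad\text{for continuous $\phi$ supported in $J_0$}.\tag{4.5}$$
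A partition of unity, (4.2) and (4.5) give the continuous extension claimed in §2.4. They also give
$$|\mathcal G^{\beta,R}(p,v;\tau)-\mathcal G^{\infty,R}(p,v;\tau')|\leq C(\beta^{-1}+|\tau-\tau'|),\qquad \tau,\tau'\in J_0.\tag{4.6}$$

The thermal correction is $\mathfrak g^\beta(x)-\mathfrak g^\infty(x)=\mathfrak g^\beta(|x|)$. Fix a smooth function $\zeta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-\frac12,\infty)$. For $\beta a\geq2$, set
$$\mathfrak r_a(x)=\mathfrak g^\beta(|x|)\,\zeta(\beta(|x|-a)),\qquad\text{so that}\qquad\|\mathfrak r_a\|_{C^k}\leq C_k\beta^{k-1}e^{-\beta a}.\tag{4.7}$$
This smooth function equals the thermal correction near $\{|x|\geq a\}$, and it vanishes for $|x|\leq a-1/\beta$.

#### 4.1.3. Passage to the Infinite Lattice

By density, every $w\in\mathscr W$ is a limit $w_j\to w$. Every bounded sequence therefore has a subsequence of the form $w_j+z_j$, with $w_j\to w$ and $z_j\rightharpoonup0$. Approximating $w$ by finitely supported functions, and using (4.1) on the bonds that meet a fixed ball, we find
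$$\|w_j+z_j\|^2-\|z_j\|^2\to\|w\|^2,\qquad \|z_j\|-\|\tilde z_j\|\to0.\tag{4.8}$$
Such a separation into core and far field is also used in [9, 14].

**Lemma 4.2** (Splitting). *Let $p_j\to0$ and $v_j\to v$, where $v$ satisfies (L). Let $w_j\to w$, $w_j'\to w'$ and $z_j,z_j'\rightharpoonup0$. For smooth $\phi$, write $\Phi^j=\Phi_\phi^{R_j}$ and $\Phi=\Phi_\phi^\infty$. Then:*

*(a) $\Phi^j(p_j,v_j+z_j)-\Phi^j_{\rm ref}(0,\tilde z_j)\to\Phi(0,v)$, if $\limsup\|z_j\|$ is small enough to preserve (L);*

*(b) $\delta\Phi^j(p_j,v_j)[w_j+z_j]\to\delta\Phi(0,v)[w]$;*

*(c) $\delta^2\Phi^j(p_j,v_j)[w_j+z_j,w_j'+z_j']-\delta^2\Phi^j_{\rm ref}(0,0)[\tilde z_j,\tilde z_j']\to\delta^2\Phi(0,v)[w,w']$.*

*Part (a) also holds for $\phi=\mathfrak g^\infty(\cdot-\tau)$ with $\tau\in J$.*

*Proof.* Replace $\phi$ by a polynomial that is close in $C^2$, and then discard all bonds with $|\rho_b|>n$. We call the result a *local model*. The first step changes $\Phi^R_\phi$ and its two variations by a small amount, by (4.2). The second changes $H_0,V,Q$ and their variations by $O(e^{-cn})$ in the norms used above. Both errors are uniform in $R$, so it suffices to treat local models.

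By Lemma 4.1, we may also assume that $p_j=0$ and that $v_j,w_j,w_j'$ are fixed finitely supported functions. In a local model, each diagonal block of $\phi(H_1)$ depends only on differences of the displacement within a bounded distance. In each of (a)–(c), the contributions of the sites outside a fixed ball therefore cancel. Inside that ball, the differences of $z_j$ and $z_j'$ tend to zero. This proves (a)–(c). The last claim follows by smoothing $\phi$ near $\tau$ and using (4.5). ∎

Take $z_j=0$ and $\phi$ supported in $J$ in (a). It follows that the eigenvalues of $\mathcal H^{R_j}(p_j+v_j)$ converge, with multiplicity and locally in $J$, to those of $\mathcal H(v)$.

We repeatedly use the following elementary *convexity argument*. Suppose that $\delta^2F\geq c$ on a closed ball of radius $t$ about $x$ in a Hilbert space, and that $\|\delta F(x)\|<ct$. Then $F$ has exactly one critical point in the ball. It is the minimiser, and it lies within $\|\delta F(x)\|/c$ of $x$.

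#### 4.1.4. The Host Crystal

**Lemma 4.3.** *Let $J_0\subset J$ be a compact interval. There are $r,c>0$ such that the following hold for all large $\beta,R\leq\infty$ and all $\tau\in J_0$.*

*(i) We have $\delta^2\mathcal G_{\rm ref}^{\infty,R}(0,0;\tau)\geq c$, and $\mathcal G_{\rm ref}^{\infty,R}(0,z;\tau)\geq c\|z\|^2$ for $\|z\|\leq r$.*

*(ii) There is exactly one host equilibrium $p^{\beta,R}(\tau)$ with $|p|\leq r$, and it is continuous in $\tau$. The shift $p^{\infty,R}$ is independent of $\tau$ and tends to $p^{\infty,\infty}=0$. Moreover,*
$$|p^{\beta,R}(\tau)-p^{\infty,R}|\leq C\exp\big(-\beta\operatorname{dist}(\tau,\sigma(\mathcal H^{{\rm ref},R}(p^{\infty,R})))\big).$$

*Proof.* (i) In a local model, the host Hessian and $\|\cdot\|^2$ are periodic quadratic forms. Their Bloch symbols are continuous and are the same for all large $R$. An inequality between these forms on $\Lambda^{\rm ref}$ holds for the symbols at every $\xi$, and hence on every large torus. Uniform approximation by local models and (REF) give the first claim. The second follows from the Lipschitz bound on the Hessian, because the value and first variation at $z=0$ vanish by (2.2).

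(ii) The host forces are periodic and sum to zero over $\Gamma$. They vanish exactly at the critical points of the energy per cell,
$$U^{\beta,R}(p)=\langle\operatorname{tr}\mathfrak g^\beta(\mathcal H_\xi(p)-\tau)\rangle_R.$$
Near $p=0$, the functions $U^{\infty,R}$ are bounded in $C^3$, and their derivatives do not depend on $\tau$. They converge to $U^{\infty,\infty}$ in $C^2$. Also $U^{\beta,R}-U^{\infty,R}=O(e^{-c\beta})$ in $C^2$.

Testing (i) with shifts gives $\nabla^2U^{\infty,R}(0)\geq c$ for finite $R$, and hence for $R=\infty$. Since $\nabla U^{\infty,\infty}(0)=0$, the convexity argument gives existence, uniqueness, continuity and convergence. The estimate follows from the same argument centred at $p^{\infty,R}$, because $|(\mathfrak g^\beta-\mathfrak g^\infty)'(x)|\leq2e^{-\beta|x|}$. ∎

#### 4.1.5. Fermi Levels and Zero Temperature Supercells

**Lemma 4.4.** *Assume (2.4). Let $u_j=p_j+v_j$ satisfy (L) uniformly, with $p_j\to0$ and $\|v_j\|$ bounded.*

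*(i) If $N_{\rm e}-N_{R_j}^{\rm ref}$ is bounded, then $\operatorname{dist}(\varepsilon_{\rm F}(u_j),I_\theta)\to0$.*

*(ii) Suppose that $v_j\to v$ and that $(\lambda_-,\lambda_+)\subset J$ is a gap of $\mathcal H(v)$. Let $N_{\rm e}$ be twice the number of eigenvalues of $\mathcal H^{R_j}(u_j)$ below a fixed point of this gap. If $I_\theta\cap[\lambda_-,\lambda_+]\neq\emptyset$, then $\varepsilon_{\rm F}(u_j)$ tends to the midpoint of this set.*

*Proof.* We omit the index $j$ and begin with two eigenvalue counts.

First, apply (4.2) to smooth step functions with $\phi'$ supported in $J$. The last term of (2.2) then vanishes. So for each fixed $x\in J$, there are $\frac12N_R^{\rm ref}+O(1)$ eigenvalues below $x$.

Second, let $\phi$ be a bump function at $\mathsf e_+$ or $\mathsf e_-$. The last term of (2.2) is $O((\#\Lambda_R)^{1/2})$ by Cauchy–Schwarz, while $\langle\operatorname{tr}\phi(\mathcal H_\xi(p))\rangle_R$ has a positive limit. So for each $\eta>0$, at least $c_\eta\#\Lambda_R$ eigenvalues lie within $\eta$ of each band edge.

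(i) Fix $\tau>\max I_\theta$. These counts give
$$2\sum_sf_\beta(\lambda_s-\tau)-N_{\rm e}\geq\#\Lambda_R\big(c_\eta e^{-\beta(\mathsf e_++\eta-\tau)_+}-Ce^{-\beta(\tau-\mathsf e_--\eta)}\big)-C_\eta.$$
For small $\eta$, the first exponential dominates the second because $\tau>\mathsf e_0$. The right-hand side then tends to infinity because $\tau>\mathsf e_+-\theta$. Hence $\varepsilon_{\rm F}<\tau$ eventually. The case $\tau<\min I_\theta$ is symmetric.

(ii) By the first count, (i) applies, and it settles the case where $I_\theta$ is a point. Otherwise the intersection is $[a_-,a_+]$, with $a_-=\max\{\lambda_-,\mathsf e_-+\theta\}$ and $a_+=\min\{\lambda_+,\mathsf e_+-\theta\}$. Put $n=N_{\rm e}/2$. By the convergence of the eigenvalues and the second count, $\lambda_n\to\lambda_-$ and $\lambda_{n+1}\to\lambda_+$. The two counts now yield, for fixed $\tau$,
$$\limsup\frac1\beta\log\sum_{s>n}f_\beta(\lambda_s-\tau)\leq\tau-a_+,\qquad \liminf\frac1\beta\log\sum_{s\leq n}f_\beta(\tau-\lambda_s)\geq\min\{0,a_--\tau\}.$$
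If $\tau<\frac12(a_-+a_+)$, the second bound exceeds the first. There are then more holes than excited electrons, so $\varepsilon_{\rm F}>\tau$ eventually. The other side is symmetric. ∎

The next lemma is essentially [14, Theorem 2.7]. We give a proof because we need its uniform stability in the presence of shifts.

**Lemma 4.5.** *Let $\bar u$ be strongly stable, with $\mu\notin\sigma(\mathcal H(\bar u))$, and put $\bar p_j=p^{\infty,R_j}$. There are $\bar v_j\to\bar u$ such that $\bar u_j=\bar p_j+\bar v_j$ is a critical point of $G^{\infty,R_j}(\cdot\,;\mu)$. The Hessian is at least $c>0$ on a ball of fixed radius about $\bar u_j$.*

*Proof.* Choose any $v_j\to\bar u$. By the convergence of the eigenvalues, the spectrum avoids a neighbourhood of $\mu$ on a fixed ball about $\bar p_j+v_j$. We may therefore replace $\mathfrak g^\infty(\cdot-\mu)$ by a smooth $\phi$.

Decompose an arbitrary sequence of unit vectors as in (4.8). Lemma 4.2(b) shows that $\|\delta\Phi^j(\bar p_j,v_j)\|\to0$. Lemmas 4.2(c) and 4.3(i), together with (4.8), show that $\delta^2\Phi^j(\bar p_j,v_j)\geq2c$ for large $j$. Lemma 4.1 and the convexity argument complete the proof. ∎

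### 4.2. Zero Temperature Limit

*Proof of Theorem 2.1.* We measure spectral values from $\mu$, so that $\mu=0$. Lemma 4.3 gives the unique small host equilibrium $p_\beta$, with $|p_\beta|\leq Ce^{-\beta\mathsf d^{\rm ref}}$.

*Step 1: The levels at the chemical potential.* There is $L$ such that $|p|\leq t$ and $\|v-\bar u\|\leq t$ move both Hamiltonians by at most $Lt$ in norm, for small $t$. Fix a small $t_0$ with $Lt_0\leq\mathsf d/4$. Let $\chi$ be smooth, equal to $1$ on $[-\mathsf d/3,\mathsf d/3]$, and supported in $[-\mathsf d/2,\mathsf d/2]$. For $t\leq t_0$, the operator $\Pi=\chi(\mathcal H(p+v))$ is a projection of rank $m$.

Let $Z_0\colon\mathbb R^m\to\ker\mathcal H(\bar u)$ be an isometry, and define
$$Z=\Pi Z_0(Z_0^*\Pi Z_0)^{-1/2},\qquad K(p,v)=Z^*\mathcal H(p+v)Z.$$
The symmetric matrix $K$ has the $m$ eigenvalues near zero as its spectrum, and $K(0,\bar u)=0$. It is a smooth function of the Hamiltonian, so $K$, $\delta K$ and $\delta^2K$ are Lipschitz. If $m=0$, all terms containing $K$ are absent.

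For symmetric matrices $0\leq\mathsf n\leq2$, put
$$F_{\mathsf n}(p,v)=\Phi_{(1-\chi)\mathfrak g^\infty}(p,v)+\operatorname{tr}[\mathsf nK(p,v)].$$
Since $\operatorname{tr}\mathfrak g^\infty(K)=\min_{\mathsf n}\operatorname{tr}[\mathsf nK]$, we have $F_{\mathsf n}(0,v)\geq\mathcal G(v;0)$, with equality at $\bar u$. Therefore (2.3) implies
$$\delta F_{\mathsf n}(0,\bar u)=0,\qquad\delta^2F_{\mathsf n}(0,\bar u)\geq c_0\quad\text{for all }\mathsf n,\qquad\text{and hence}\qquad\delta K(0,\bar u)=0.\tag{4.9}$$
Reduce $t_0$ so that $\delta^2F_{\mathsf n}\geq c_0/2$ on the whole neighbourhood. By (4.4), the Hessians $\delta^2\mathcal G(\bar u;\mp\mathsf d/2)$ correspond to $\mathsf n=0$ and $\mathsf n=2$. Thus $\mathcal A=\delta^2F_1(0,\bar u)\geq c_0$.

*Step 2: Stability and consistency.* On the neighbourhood of size $t\leq t_0$, put $a=\mathsf d-Lt$. Near both spectra we have $\mathfrak g^\beta=(1-\chi)\mathfrak g^\infty+\chi\mathfrak g^\beta+\mathfrak r_a$. Hence
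$$\mathcal G^\beta=F_0+\operatorname{tr}\mathfrak g^\beta(K)+\Phi_{\mathfrak r_a}.\tag{4.10}$$
Evaluate $\mathsf n=2f_\beta(K)$ at the point in question. By (4.2) and (4.7),
$$\delta\mathcal G^\beta=\delta F_{\mathsf n}+\delta\Phi_{\mathfrak r_a},\qquad \delta^2\mathcal G^\beta=\delta^2F_{\mathsf n}+O(\beta\|\delta K\|^2+\beta e^{-\beta a}).\tag{4.11}$$

Now take $t=1/\beta$ and $p=p_\beta$. By (4.9), $\|\delta K\|\leq C/\beta$, so $\delta^2\mathcal G^\beta\geq c_0/4$ on this ball. Also
$$\|\delta\mathcal G^\beta(p_\beta,\bar u)\|\leq C|p_\beta|+C\beta e^{-\beta\mathsf d}\leq C\beta e^{-\beta\mathsf d}.$$
The convexity argument gives a local minimiser $v_\beta$ with $\|v_\beta-\bar u\|\leq C\beta e^{-\beta\mathsf d}$.

For uniqueness, let $v$ be any critical point with $\|v-\bar u\|\leq t_0$. Then (4.11), with $t=t_0$, gives $\|\delta F_{\mathsf n}(p_\beta,v)\|\leq C\beta e^{-3\beta\mathsf d/4}$. The uniform convexity of $F_{\mathsf n}$ and (4.9) give $\|v-\bar u\|<1/\beta$. Thus $v=v_\beta$.

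Since $\mathfrak g^\beta(0)=-2\beta^{-1}\log2$ and $|(\mathfrak g^\beta)'|\leq2$, equation (4.10) and a Taylor expansion about $v_\beta$ yield
$$e_\beta=\Phi_{\mathfrak r_a}(p_\beta,\bar u)+O(|p_\beta|+\|v_\beta-\bar u\|^2),\qquad a=\mathsf d-L/\beta.\tag{4.12}$$
This proves (i).

*Step 3: The leading term.* Suppose that $\mathsf d<\mathsf d^{\rm ref}$. Choose $a'\in(\mathsf d,\mathsf d^{\rm ref})$ such that $\mathcal H(\bar u)$ has no spectrum in $\{\mathsf d<|x|\leq a'\}$. Write $\mathfrak r_a=\mathfrak r_{a'}+(\mathfrak r_a-\mathfrak r_{a'})$.

The first part contributes $O(\beta e^{-\beta a'})$, by (4.2). The second is supported in $J$ and sees only the eigenvalues of $\mathcal H(p_\beta+\bar u)$ near $\pm\mathsf d$. These eigenvalues, and the projections onto the two clusters, are within $C|p_\beta|$ of $\pm\mathsf d$ and $\Pi_\pm$. The thermal correction has derivative $2\operatorname{sgn}(x)f_\beta(|x|)$. Consequently, up to errors $O(e^{-\beta(\mathsf d+c)})$,
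$$\Phi_{\mathfrak r_a}(p_\beta,\bar u)=-\frac2\beta\operatorname{rank}(\Pi_-+\Pi_+)e^{-\beta\mathsf d},\qquad \delta\mathcal G^\beta(p_\beta,\bar u)=-2e^{-\beta\mathsf d}\mathsf F.$$
The energy expansion follows from (4.12).

On the segment from $\bar u$ to $v_\beta$, both $K$ and $\delta K$ are exponentially small. So (4.11) gives $\mathsf n=1+O(e^{-c\beta})$ and $\delta^2\mathcal G^\beta=\mathcal A+O(e^{-c\beta})$ there. Integrating along this segment proves the expansion of $v_\beta$. ∎

### 4.3. Joint Limit

#### 4.3.1. Proof of Theorem 2.2

If $\theta>0$, let $J_0\subset J$ be a compact interval with $I_\theta$ in its interior. If $\theta=0$, let $J_0$ contain in its interior both $\mathsf e_0$ and a maximiser for $\bar u$, and let its end points avoid $\sigma(\mathcal H(\bar u))$.

On compact subintervals of $J$, the function $\mathcal G(v;\cdot)$ is an affine function plus finitely many concave terms, so it is concave. Its slope at a point outside the spectrum is locally constant in $v$, by (4.4) applied to a smooth step function. In both cases, therefore,
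$$\mathcal E_\theta(v)=\max_{\tau\in I_\theta\cap J_0}[\mathcal G(v;\tau)+q\tau]\qquad\text{for $v$ near $\bar u$}.$$

*Step 1: Choice of the host.* Map $\tau\in J_0$ to the Fermi level of the perfect crystal with shift $p^{\beta_j,R_j}(\tau)$ and $N^{\rm ref}_{R_j}$ electrons. This map is continuous. By Lemmas 4.3 and 4.4(ii), it tends uniformly to $\mathsf e_0$. It therefore has fixed points $\tau_j\to\mathsf e_0$. Put $p_j=p^{\beta_j,R_j}(\tau_j)$, so that $p_j\to0$.

*Step 2: Removal of the bulk energy.* Put $\mathcal E^j(v)=E^{\beta_j,R_j}(p_j+v)-E_{\rm ref}^{\beta_j,R_j}(p_j)$. By (2.1), $\mathcal E^j(v)$ is the maximum of a concave function $P_j(v;\tau)$ of $\tau\in\mathbb R$. By (2.2), for $\tau\in J$,
$$P_j(v;\tau)=\mathcal G^{\beta_j,R_j}(p_j,v;\tau)+q\tau+L_j(\tau)[v]-\Delta_j(\tau).$$
Here $L_j(\tau)[v]$ is the last trace in (2.2). To express $\Delta_j$, let $\lambda_s^{\rm ref}$ be the eigenvalues of $\mathcal H^{{\rm ref},R_j}(p_j)$, and put $k_s(\tau)=-\mathfrak g^{\beta_j}(\lambda_s^{\rm ref}-\tau)$. Since $\sum_sk_s'(\tau_j)=N^{\rm ref}_{R_j}$,
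$$\Delta_j(\tau)=\sum_s\int_{\tau_j}^\tau\big(k_s'(t)-k_s'(\tau_j)\big)\,dt\geq0.$$

On compact subintervals of $J$ we have $0\leq k_s''\leq e^{-c\beta_j}$. Inserting the factor $e^{c\beta_j}k_s''(t)\leq1$ into the integral gives
$$\sum_s|k_s'(\tau)-k_s'(\tau_j)|^2\leq2e^{-c\beta_j}\Delta_j(\tau).$$
Because $L_j(\tau_j)=0$, the Cauchy–Schwarz inequality for the trace now gives
$$|L_j(\tau)[v]|\leq Ce^{-c\beta_j/2}\Delta_j(\tau)^{1/2}\|v\|.$$
For bounded $v$, it follows that $L_j-\Delta_j\leq o(1)$ uniformly on $J_0$.

The thermal correction is non-positive. For fixed $\tau$ in the interior of $I_\theta$, we therefore have
$$\Delta_j(\tau)\leq-\sum_s\mathfrak g^{\beta_j}(|\lambda_s^{\rm ref}-\tau|)\to0$$
by (2.4). So $L_j-\Delta_j\to0$ at such $\tau$. It also vanishes at $\tau_j$.

*Step 3: Lower and upper bounds.* Let $v_j\to v$ with $v$ near $\bar u$, and let $z_j\rightharpoonup0$ be small. Evaluate $P_j(v_j+z_j;\cdot)$ at any interior point of $I_\theta\cap J_0$, or at $\tau_j$ if $I_\theta$ is a point. Step 2, (4.6), and Lemmas 4.2(a) and 4.3(i) give
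$$\liminf_j\big[\mathcal E^j(v_j+z_j)-c\|z_j\|^2\big]\geq\mathcal E_\theta(v).\tag{4.13}$$

Now fix $v_j^0\to\bar u$. We claim that
$$\limsup_j\mathcal E^j(v_j^0)\leq\mathcal E_\theta(\bar u).\tag{4.14}$$
By Lemma 4.4(i), the maximisers of $P_j(v_j^0;\cdot)$ approach $I_\theta$. If $\theta>0$, they eventually lie in $J_0$, and Step 2, (4.6) and Lemma 4.2(a) give (4.14).

If $\theta=0$, the concave functions $P_j(v_j^0;\cdot)$ converge pointwise on $J$, hence locally uniformly. The limit has its maximum $\mathcal E_0(\bar u)$ at an interior point $\tau_0$ of $J_0$. Outside $J_0$, each $P_j(v_j^0;\cdot)$ lies below the secant through $\tau_0$ and the nearer end point of $J_0$. The outward slopes of these secants are at most $o(1)$. Since the maximisers are bounded, (4.14) follows.

*Step 4: Local minimisers.* We argue as Kohn and Sternberg do in [12]. For a small fixed $t$, let $v_j$ minimise $\mathcal E^j$ on the closed ball of radius $t$ about $v_j^0$. Any subsequence has a further subsequence with $v_j=v_j^0+w_j+z_j$ as in (4.8). Along it, (4.13) and (4.14) give
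$$\mathcal E_\theta(\bar u)\geq\mathcal E_\theta(\bar u+w)+c\limsup_j\|z_j\|^2,\qquad\|w\|\leq t.$$
Strict minimality forces $w=0$ and $\|z_j\|\to0$. Hence $v_j\to\bar u$. In particular, $v_j$ is eventually an interior minimiser. Finally, (4.13) and (4.14) give the convergence of the energies. ∎

#### 4.3.2. Proof of Proposition 2.3

Let $\tau_j$ be the Fermi level in case (i), and let $\tau_j=\mu$ in case (ii). Extend $H_j=\mathcal H^{R_j}(u_j)$ by zero to $\Lambda$, and put $\gamma_j=f_{\beta_j}(H_j-\tau_j)$. Along a subsequence, $\tau_j\to\tau$ and $\gamma_j\to\gamma$ in the weak operator topology. In case (i), $\tau\in I_\theta$ by Lemma 4.4.

Fix a finitely supported $w$. By (L), (TB) and dominated convergence, $H_j\to H$ strongly, and $W_j=\delta\mathcal H^{R_j}(u_j)[w]$ tends to $W=\delta\mathcal H(v)[w]$ in trace norm. The equation $\operatorname{tr}[\gamma_jW_j]=0$ therefore gives $\operatorname{tr}[\gamma W]=0$.

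If a continuous $\chi$ has compact support in $(\tau,\infty)$, then $\|\gamma_j\chi(H_j)\|\to0$, and so $\gamma\chi(H)=0$. The same argument applies to $1-\gamma$ below $\tau$. Thus
$$\gamma=1_{(-\infty,\tau)}(H)+\gamma_*,\qquad 0\leq\gamma_*\leq\Pi:=1_{\{\tau\}}(H).$$
This proves (2.5).

In case (ii), take $\mu=0$. The Hessians are non-negative, so (4.4) gives $\langle W_j,k(H_{j,\rm L},H_{j,\rm R})W_j\rangle_2\leq C$, where
$$k(x,y)=-\frac{f_{\beta_j}(x)-f_{\beta_j}(y)}{x-y}=\frac{\tanh(\beta_j(x-y)/2)}{x-y}\big[f_{\beta_j}(x)f_{\beta_j}(-y)+f_{\beta_j}(y)f_{\beta_j}(-x)\big].$$
Let $0\leq\chi\leq1$ be continuous and supported in $[-\eta,\eta]$, with $\chi(0)=1$. On $[-\eta,\eta]^2$, the quotient containing $\tanh$ is at least $\tanh(\beta_j\eta)/(2\eta)$. With $Y_j=\chi(H_j)W_j\chi(H_j)$, we obtain
$$\limsup_j\operatorname{tr}[\gamma_jY_j(1-\gamma_j)Y_j]\leq C\eta.$$

Now $Y_j\to Y=\chi(H)W\chi(H)$ in $\|\cdot\|_2$. Approximating $Y$ by finite rank operators shows that this trace tends to $\operatorname{tr}[\gamma Y(1-\gamma)Y]$. Letting $\eta\to0$ gives
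$$\gamma_*^{1/2}\,W\,(\Pi-\gamma_*)^{1/2}=0.$$
Hence $W$ compresses to zero on the range of $1_{(0,1)}(\gamma_*)$, for every $w$. We may therefore replace $\gamma_*$ by the projection $1_{\{1\}}(\gamma_*)$ without changing $\operatorname{tr}[\gamma W]$. ∎

This last argument and (4.9) are forms of the Jahn–Teller instability [11]; compare also the theorem on unfilled shells in [2].

#### 4.3.3. Proof of Theorem 2.4

(i) Let $\tau_*$ be $\tau_\theta$ or $\mu$, and put $\mathsf d_*=\operatorname{dist}(\tau_*,\sigma(\mathcal H(\bar u)))$. Fix $0<\eta<\mathsf d_*/4$ and put $a=\mathsf d_*-2\eta$. Let $|\tau-\tau_*|\leq\eta$. For large $j$, both spectra stay at distance at least $a$ from $\tau$ on a neighbourhood of $(\bar p_j,\bar v_j)$ whose size depends only on $\eta$. There, up to a term independent of $v$,
$$\mathcal G^{\beta_j,R_j}(p,v;\tau)=\mathcal G^{\infty,R_j}(p,v;\mu)+\Phi^{R_j}_{\mathfrak r_a(\cdot-\tau)}(p,v).$$
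Take $p=p^{\beta_j,R_j}(\tau)$. Lemmas 4.1, 4.3 and 4.5 and the convexity argument give a local minimiser $v(\tau)$, continuous in $\tau$, with
$$|p-\bar p_j|+\|v(\tau)-\bar v_j\|\leq C_\eta\beta_je^{-\beta_ja}.$$

For the canonical ensemble, we use the fixed point idea of [14, Theorem 2.5]. By Lemma 4.4(ii), the continuous map $\tau\mapsto\varepsilon_{\rm F}(p^{\beta_j,R_j}(\tau)+v(\tau))$ tends uniformly to $\tau_\theta$. It therefore has a fixed point $\tau$. By (2.1), $E^{\beta_j,R_j}\geq G^{\beta_j,R_j}(\cdot\,;\tau)+\tau N_{\rm e}$, with equality at the corresponding displacement. That displacement is thus a local minimiser of $E^{\beta_j,R_j}$. Letting $\eta\to0$ sufficiently slowly gives (2.6) in both ensembles.

(ii) Suppose that such a sequence exists, and take $\tau$ and $\gamma$ from Proposition 2.3(i). Say $\tau<\lambda_-$; the case $\tau>\lambda_+$ is symmetric. Then $1_{(-\infty,\mu)}(\mathcal H(\bar u))-\gamma$ is a non-zero sum of positive multiples of projections onto eigenvectors with eigenvalues in $[\tau,\lambda_-]$. Its trace against $\delta\mathcal H(\bar u)[w]$ is positive by assumption. But this trace vanishes, by (2.5) and $\delta\mathcal G(\bar u;\mu)=0$. ∎

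#### 4.3.4. Proof of Theorem 2.5

We write $\beta,R,n,E,G$ without the index $j$. On a fixed ball about $\bar u_j$, put $\lambda(u)=\lambda_n(u)$ and $E_0(u)=2\sum_{s\leq n}\lambda_s(u)$. Up to constants, both have the form $\Phi_\phi^R(\bar p_j,\cdot)$ with a fixed smooth $\phi$, so Lemmas 4.1 and 4.2 apply.

Let $\mathcal A_j=\delta^2E_0(\bar u_j)$ and $\mathsf f_j=\delta\lambda(\bar u_j)$. If $w_j\to\mathcal A^{-1}\mathsf f$, then Lemma 4.2(b) and (c) give $\|\mathcal A_jw_j-\mathsf f_j\|\to0$. Hence
$$\mathcal A_j^{-1}\mathsf f_j\to\mathcal A^{-1}\mathsf f,\qquad\kappa_j:=\mathsf f_j[\mathcal A_j^{-1}\mathsf f_j]\to\kappa.$$

*Step 1: Reduced equations.* Consider any sequence $u=u_j$ with $\|u-\bar u_j\|\to0$. By Lemma 4.4(ii), $\tau=\varepsilon_{\rm F}(u)\to\lambda_-$. Fix $a>0$ smaller than the distance from $\lambda_-$ to the rest of $\sigma(\mathcal H(\bar u))$. Since $\mathfrak g^\beta(t)=2t+\mathfrak g^\beta(-t)$,
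$$G(u;\tau)+\tau N_{\rm e}=E_0(u)+\mathfrak g^\beta(\tau-\lambda(u))+T(u;\tau),\qquad T(u;\tau)=\operatorname{tr}\mathfrak r_a(\mathcal H^R(u)-\tau).$$

On the segment from $\bar u_j$ to $u$, we claim that $\|\delta T\|+\|\delta\partial_\tau T\|\leq e^{-c\beta}$. Split each variation according to (2.2). The part coming from $\Phi^R$ is $O(\beta^2e^{-\beta a})$, by (4.2) and (4.7). The host spectrum is at distance at least $\theta-o(1)$ from $\tau$. By Cauchy–Schwarz, the host part is at most
$$C\beta(\#\Lambda_R)^{1/2}e^{-\beta(\theta-o(1))}=e^{-\beta(\theta/2-o(1))}.$$
This proves the claim.

Let $\nu=2f_\beta(\tau-\lambda(u))$ be the number of holes in the defect level. Then
$$\delta E(u)=\delta E_0(u)-\nu\,\delta\lambda(u)+O(e^{-c\beta}).\tag{4.15}$$
The equation for the Fermi level reads $\nu=-\partial_\tau T(u;\tau)=-\partial_\tau T(\bar u_j;\tau)+O(e^{-c\beta})$. The levels $s<n$ contribute $O(e^{-c\beta})$ to it, by the first count in Lemma 4.4 and because $\lambda_--\mathsf e_->\theta$. Thus
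$$\nu+O(e^{-c\beta})=(2+o(1))\sum_{s>n}e^{-\beta(\lambda_s(\bar u_j)-\tau)}.$$
Multiply this by $\nu/(2-\nu)=e^{\beta(\lambda(u)-\tau)}$, and put $Y=\beta\kappa\nu/2$. We obtain
$$\frac{Y(Y+o(1))}{1-\nu/2}=(1+o(1))\,X_j^2\,e^{\beta(\lambda(u)-\lambda(\bar u_j))}.\tag{4.16}$$

*Step 2: Non-existence.* If (ii) fails, then along a subsequence there are critical points $u$ with $\|u-\bar u_j\|\to0$. Since $\|\mathsf f_j\|\geq c$, equation (4.15) gives $\nu\to0$. It then gives
$$u-\bar u_j=\nu\mathcal A_j^{-1}\mathsf f_j+O(\nu^2+e^{-c\beta}).$$
Hence $\beta(\lambda(u)-\lambda(\bar u_j))=(2+o(1))Y+o(1)$. By (4.16),
$$x^2\leq\sup_{Y\geq0}Y^2e^{-2Y}=e^{-2},$$
which is a contradiction.

*Step 3: Existence.* Let $x<1/e$, and take $u=\bar u_j+w/\beta$ with $w$ bounded. The right-hand side of (4.16) is bounded. So $\nu\to0$ and $Y=xe^{\mathsf f_j[w]/2}+o(1)$. This holds uniformly in $w$, because Step 1 applies to every sequence.

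Integrating (4.15) shows that $\beta^2E(\bar u_j+w/\beta)$ equals, up to a constant and a uniform error $o(1)$,
$$\mathcal J_j(w)=\tfrac12\mathcal A_j[w,w]-\frac{4x}{\kappa_j}e^{\mathsf f_j[w]/2}.$$
Since $y=xe^y$, the point $w_j^*=2y\kappa_j^{-1}\mathcal A_j^{-1}\mathsf f_j$ is critical for $\mathcal J_j$. The inequality $\mathsf f_j[w]^2\leq\kappa_j\mathcal A_j[w,w]$ gives
$$\delta^2\mathcal J_j(w_j^*)=\mathcal A_j-y\kappa_j^{-1}\mathsf f_j\otimes\mathsf f_j\geq(1-y)\mathcal A_j.$$
Thus $\mathcal J_j$ is uniformly convex on a ball of fixed radius about $w_j^*$. A minimiser of the rescaled energy on this ball lies within $o(1)$ of $w_j^*$, and so it is interior. This proves (i). ∎

## Appendix A. Examples

Take $d=1$ and $\Lambda=\Lambda^{\rm ref}=\mathbb Z$, so that there are no shifts. The variables $y_\ell=u(\ell+1)-u(\ell)$ identify $\mathscr W$ with $\ell^2(\mathbb Z)$.

Given $n\geq1$, assign two orbitals to each atom. Couple the first orbital of $\ell$ to the second orbital of $\ell+n$ by a hopping function supported near distance $n$. For small $u$, this produces independent $2\times2$ blocks with eigenvalues $\pm t(u(\ell+n)-u(\ell))$, where the smooth function $t$ can be prescribed freely near zero.

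We use three such families:

- $t_1(y)=1+y$, with $n=1$;
- $t_2(y)=3-\frac54y^2$, with $n=1$;
- $t_3(y)=3+\frac14y^2$, with $n=2$.

On the bond $(0,1)$, add $\frac12\epsilon y$ to $t_2$. Then $J=(-1,1)$, condition (REF) holds, and near zero
$$\mathcal G(u;\mu)=\tfrac12\sum_\ell\big[y_\ell^2+(y_{\ell+1}-y_\ell)^2\big]-\epsilon y_0.$$

*An unbounded prefactor at a band edge.* Let $\mu=0$ and let $\epsilon>0$ be small. The minimiser is
$$\bar y_\ell=\frac{\epsilon}{\sqrt5}\Big(\frac{3-\sqrt5}2\Big)^{|\ell|}>0,$$
so $\mathsf d=\mathsf d^{\rm ref}=1$. Up to an error $O(e^{-2\beta})$ in $\ell^2$, the variation $\delta\mathcal G^\beta(0,\bar u;0)$ has the components $4(f_\beta(1+\bar y_\ell)-f_\beta(1))$. At least $c\log\beta$ sites satisfy $\beta\bar y_\ell\geq1$, and each of them gives a component of modulus at least $ce^{-\beta}$. The Hessian is bounded between $\bar u$ and $v_\beta$, by (4.11). Therefore
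$$\|v_\beta-\bar u\|\geq c\sqrt{\log\beta}\,e^{-\beta\mathsf d}.$$

*Defect levels.* Add a fourth family with $n=1$ and $t_4=3$. On the bond $(0,1)$, replace its block by the block with diagonal entries $2$ and off-diagonal entries $2-\lambda(y_0)$. Its eigenvalues are $\lambda(y_0)$ and $4-\lambda(y_0)$.

For $\lambda(y)=y^2$, $\epsilon=0$ and $\mu=0$, the displacement $\bar u=0$ is strongly stable and $m=1$.

For $\lambda(y)=\frac12+y$, $\epsilon=2$ and $\mu=\frac35$, the linear terms cancel and $\bar u=0$ is again strongly stable. Here $\mathsf d=\frac1{10}<\mathsf d^{\rm ref}$ and $\mathsf F\neq0$, so the rate $e^{-\beta\mathsf d}$ is attained. Theorems 2.4 and 2.5 also apply, with critical value $\theta=\frac12$ and $\kappa=1/\sqrt5$.
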